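\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{}{;}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ann}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Do}{\Delta_{\mathrm o}}
\newcommand{\Dy}{\Delta_{\mathrm y}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[When does the Mack bootstrap work?]{When does the Mack bootstrap work?\\
A necessary and sufficient condition and the optimal rate}
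\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mack's chain ladder model prescribes only two conditional moments, but the Mack bootstrap is used to compute quantiles of the reserve. Its existing justification needs a correctly specified parametric family and a regime in which the estimation error vanishes.

We determine when the bootstrap is valid without these restrictions. The answer is given by an explicit index $\Delta$ that measures the share of the youngest and the oldest accident year in the prediction variance. Under Mack's original assumptions, comparable exposures, fourth moment bounds and a lower bound on the claims, the error of the bootstrap distribution and the coverage error of its quantiles are $O(\sqrt\Delta)$. This holds for all triangle sizes and parameters, for misspecified families, and for any proportion of estimation error. The proof rests on a Berry--Esseen theorem for the reserve studentized by Mack's formula.

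Conversely, no estimator of the distribution improves on the order $\sqrt\Delta$ in the worst case. If $\Delta$ does not tend to zero, no estimator is uniformly consistent, and no forecast of the natural order of magnitude has asymptotically exact coverage. Hence the Mack bootstrap works in Mack's model precisely when any method does.
\end{abstract}

\maketitle

\section{Introduction}

A non-life insurer must hold a reserve for claims that have occurred but are not yet fully paid. The standard forecast of these payments is the chain ladder. \citet{mack1993} showed that independence of the accident years and two conditional moment assumptions suffice to attach a standard error to it. Solvency assessments, however, need quantiles. These are commonly taken from the \emph{Mack bootstrap} of \citet{ev2006}, which resamples residuals to account for estimation error and simulates future claims from a parametric family chosen by the actuary.

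The quantiles so obtained are not always reliable. In the simulations of \citet{giro2008}, high quantiles based on Mack's method were exceeded far too often, even for data that satisfied Mack's assumptions. One would like to know from the structure of a loss triangle whether the method can be trusted and, if not, whether another distribution-free method could be.

Much of the theory for Mack's model concerns the mean squared error of prediction; see e.g.\ \citet{bbmw2006} and \citet{rohr2016}. \citet{ph2012} characterize consistency of the estimated development factors. For triangles of fixed size, \citet{hn2018}, \citet{kn2018} and \citet{el2024} obtain limit theory in over-dispersed Poisson, log-normal and compound Poisson models, which differ from Mack's. \citet{baradel2024} derives a bootstrap from a particular continuous-time model with Mack's moments.

The closest work is that of \citet{sj2022,sj2024}. They let the triangle grow, with identically distributed initial claims and variance parameters satisfying $\sum_j(j+1)^2\sigma_j^2<\infty$. They prove that the Mack bootstrap reproduces the conditional limit law of the reserve if the chosen family is the true one, and point out that it generally fails otherwise. In their framework the estimation error is asymptotically negligible. After rescaling, its conditional law is not reproduced, which leads them to propose a backward bootstrap. This leaves open whether the Mack bootstrap is ever valid in a distribution-free sense, and whether it is valid when the estimation error matters.

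In this paper, we settle both questions. Suppose that $w_j$ is the share of development step $j$ in Mack's prediction variance. This step is observed for $I-j$ accident years and outstanding for $j+1$. Put
\[
\Delta=\sum_j w_j\Big(\frac1{j+1}+\frac1{I-j}\Big).
\]
Our contributions are as follows. First, we prove finite sample bounds of order $\sqrt\Delta$ for the normal approximation based on Mack's formula, for the Mack bootstrap distribution, and for the coverage of its quantiles. The accident years need not be identically distributed, the family may be wrong, and the estimation error may dominate. Second, we show that with a correct family the term $1/(j+1)$ can be dropped from the condition for validity. Third, we prove lower bounds for all procedures. They show that the order $\sqrt\Delta$ is minimax optimal for estimating the distribution, and that $\Delta\to0$ is necessary and sufficient for distribution-free validity, both of the Mack bootstrap and of any competitor.

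The upper bounds use the inequality of \citet{cs2007} for nonlinear statistics. The impossibility result for coverage builds on the idea of \citet{bs1956} that moments can be changed by small masses far away. For linear statistics, an equivalence of bootstrap consistency and asymptotic normality was found by \citet{mammen1992}.

The paper is organized as follows. Section~\ref{sec:model} sets up the model and Section~\ref{sec:boot} the bootstrap. Section~\ref{sec:upper} contains the validity results and Section~\ref{sec:lower} their converses. Section~\ref{sec:ex} evaluates the condition in examples, and Section~\ref{sec:concl} concludes. The proofs are in the appendix.

\section{The Chain Ladder Model}\label{sec:model}

Let $C_{i,j}>0$ be the cumulative claims of accident year $i=0,\dots,I$ at development year $j=0,\dots,J$, where $1\le J\le I$. We observe $\cD=\{C_{i,j}:i+j\le I\}$. Put
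\[
N=I+1,\qquad n_j=I-j,\qquad m_j=j+1,\qquad j=0,\dots,J-1.
\]
We call the step from $C_{i,j}$ to $C_{i,j+1}$ \emph{cell} $(i,j)$. Column $j$ has $n_j$ observed cells ($i<n_j$) and $m_j$ future cells ($i\ge n_j$), and $m_j+n_j=N$. Sums and products over columns end at $J-1$.

\subsection{Mack's distribution-free model}

\begin{ann}[Mack's model]\label{a:mack}
The rows $(C_{i,0},\dots,C_{i,J})$ are independent, and there are $f_j>0$ and $\sigma_j^2>0$ with
\[
E(C_{i,j+1}\mid C_{i,0},\dots,C_{i,j})=f_jC_{i,j},\qquad
\Var(C_{i,j+1}\mid C_{i,0},\dots,C_{i,j})=\sigma_j^2C_{i,j}.
\]
\end{ann}

Write $\mu_{i,j}=EC_{i,j}$ and $\eps_{i,j}=C_{i,j+1}-f_jC_{i,j}$, and fix a constant $\kappa\ge5$.

\begin{ann}[Comparable exposures and fourth moments]\label{a:mom}
For all $i,i',j$,
\[
\mu_{i,0}\le\kappa\mu_{i',0},\qquad EC_{i,J}^4\le\kappa\mu_{i,J}^4<\infty,\qquad
E\eps_{i,j}^4\le\kappa(E\eps_{i,j}^2)^2 .
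\]
\end{ann}

As the chain ladder divides by observed claims, our bounds contain the probability
\[
\eta=P\big(C_{i,j}<\mu_{i,j}/\kappa\text{ for some }i+j\le I\big).
\]
We have $\eta=0$ if the claims are non-decreasing in $j$ and $C_{i,0}\ge\mu_{i,J}/\kappa$. In general, Doob's inequality gives $\eta\le(1-1/\kappa)^{-4}\sum_iE(C_{i,J}/\mu_{i,J}-1)^4$.

With $T_j=\sum_{i<n_j}C_{i,j}$, the parameters are estimated by
\[
\wh f_j=\frac1{T_j}\sum_{i<n_j}C_{i,j+1},\qquad
\wh\sigma_j^2=\frac1{n_j-1}\sum_{i<n_j}\frac{(C_{i,j+1}-\wh f_jC_{i,j})^2}{C_{i,j}},
\]
where $\wh\sigma_j^2=0$ if $n_j=1$, as in \citet{sj2024}. For $i+j\ge I$, let $\wh C_{i,j}=C_{i,I-i}\prod_{k=I-i}^{j-1}\wh f_k$. The total reserve, its best estimate and the \emph{predictive root} are
\[
R=\sum_{i>I-J}(C_{i,J}-C_{i,I-i}),\qquad \wh R=\sum_{i>I-J}(\wh C_{i,J}-C_{i,I-i}),\qquad M=R-\wh R .
\]

\subsection{Mack's formula and the corner index}

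Let $\wh S_j=\sum_{i\ge n_j}\wh C_{i,j}$. Arranged by columns, as in \citet{rohr2016}, Mack's estimator of the mean squared error of prediction of the total reserve is
\begin{equation}\label{eq:vhat}
\wh v=\sum_j\wh v_j,\qquad
\wh v_j=\wh\sigma_j^2\Big(\wh S_j+\frac{\wh S_j^2}{T_j}\Big)\prod_{k>j}\wh f_k^{\,2}.
\end{equation}
With $s_j=\sum_{i\ge n_j}\mu_{i,j}$ and $t_j=\sum_{i<n_j}\mu_{i,j}$, its population version is
\begin{equation}\label{eq:v}
v=\sum_jv_j,\qquad v_j=\sigma_j^2\Big(s_j+\frac{s_j^2}{t_j}\Big)\prod_{k>j}f_k^2 .
\end{equation}
The two terms in parentheses split $v=v_P+v_E$ and $\wh v=\wh v_P+\wh v_E$ into process and estimation variance. We define the \emph{corner index} by
\begin{equation}\label{eq:Delta}
\Delta=\Dy+\Do,\qquad \Dy=\sum_j\frac{w_j}{m_j},\qquad \Do=\sum_j\frac{w_j}{n_j},\qquad w_j=\frac{v_j}{v}.
\end{equation}
The weight $w_j$ is proportional to $(s_j/t_j)\,\sigma_j^2f_j^{-1}\prod_{k>j}f_k$, so it does not depend on the overall volume of the portfolio.

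Along a sequence of triangles, $\Delta\to0$ if and only if, for each fixed $k$, the columns with $\min(m_j,n_j)\le k$ have vanishing total weight. That is, neither corner of the triangle may carry a positive share of the variance. Up to constants, $\Delta$ is also the largest share of a single accident year in the variance of the linearized root, and this order is attained by the youngest or the oldest year; see \eqref{eq:beta}.

\section{Mack's Bootstrap Scheme}\label{sec:boot}

We study the algorithm of \citet{ev2006} in the form given by \citet{sj2024}.

\begin{itemize}
\item[Step 1.] For all observed cells in columns with $\wh\sigma_j>0$, compute the residuals
\[
\wh r_{i,j}=(C_{i,j+1}-\wh f_jC_{i,j})\big/\big(\wh\sigma_j\sqrt{C_{i,j}}\big).
\]
Pool them, and standardize the pool to mean zero and variance one.
\item[Step 2.] For each observed cell, draw $r^*_{i,j}$ independently from the pool, and put
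\[
f_j^*=\wh f_j+\frac{\wh\sigma_j}{T_j}\sum_{i<n_j}\sqrt{C_{i,j}}\;r^*_{i,j}.
\]
\item[Step 3.] Choose a family of laws on $(0,\infty)$ indexed by mean and variance. Independently for each row $i>I-J$, start from $C^*_{i,I-i}=C_{i,I-i}$ and draw $C^*_{i,j+1}/C^*_{i,j}$ from the member with mean $f_j^*$ and variance $\wh\sigma_j^2/C^*_{i,j}$.
\item[Step 4.] Put $M^*=\sum_{i>I-J}(C^*_{i,J}-\wh C_{i,J})$. With $q^*(\alpha)$ the lower $\alpha$-quantile of $M^*$ given $\cD$, report $\wh R+q^*(\alpha)$ as the $\alpha$-quantile of the reserve.
\end{itemize}
If the pool is empty or some $f_j^*\le0$, set $M^*=0$. We write $P^*$, $E^*$ and $\cL^*$ for probability, expectation and law given $\cD$.

\begin{ann}[Bootstrap family]\label{a:fam}
There is a constant $K_0$ such that the member with mean $f$ and coefficient of variation $c>0$ is the law of $f(1+cZ)$, where $E|Z|^3\le K_0(1+c^3)$.
\end{ann}

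\begin{rem}[On the family]
Assumption~\ref{a:fam} does not relate the family to the data. It holds for the gamma and inverse Gaussian families, where $EZ^4=3+6c^2$ and $3+15c^2$. It also holds for the log-normal family, where $EZ^4$ is bounded for $c\le1$ and $E(1+cZ)^3=(1+c^2)^3$.
\end{rem}

\section{Distribution-Free Theory for the Mack Bootstrap}\label{sec:upper}

Let $d_K$ be the Kolmogorov distance and $\Phi$ the standard normal distribution function. In this section, $K$ depends only on $\kappa$ and, for the bootstrap, on $K_0$. The constant $K_\alpha$ depends also on $\alpha$. Neither depends on $I$, $J$, the parameters or the laws of the claims.

\subsection{The studentized predictive root}

\begin{thm}[Berry--Esseen bound for Mack's formula]\label{t:BE}
Suppose Assumptions~\ref{a:mack} and~\ref{a:mom} hold. Then
\[
\sup_x\big|P\big(R\le\wh R+x\sqrt{\wh v}\,\big)-\Phi(x)\big|\le K(\sqrt\Delta+\eta).
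\]
The same bound holds with $v$ in place of $\wh v$.
\end{thm}

Note that the number of estimated parameters may be about twice the number of independent rows, and that the last columns contain only a few observations.

\subsection{The Mack bootstrap with an arbitrary family}

\begin{thm}[Validity of the Mack bootstrap]\label{t:boot}
Suppose Assumptions~\ref{a:mack}, \ref{a:mom} and~\ref{a:fam} hold. Then:
\begin{itemize}
\item[(i)] $E\,d_K\big(\cL^*(M^*),\cL(M)\big)\le K(\sqrt\Delta+\eta)$.
\item[(ii)] For every $\alpha\in(0,1)$,
\[
\big|P\big(R\le\wh R+q^*(\alpha)\big)-\alpha\big|\le K_\alpha(\sqrt\Delta+\eta).
\]
The same holds for the event $R<\wh R+q^*(\alpha)$.
\item[(iii)] For every $\sigma$-field $\mathcal A\subset\sigma(\cD)$, for instance the one generated by the latest diagonal,
\[
E\,d_K\big(\cL^*(M^*),\cL(M\mid\mathcal A)\big)\le K\big(\sqrt\Delta+\eta+\sqrt{v_E/v}\,\big).
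\]
\end{itemize}
\end{thm}

\begin{rem}[On the estimation uncertainty]
Parts (i) and (ii) place no restriction on $v_E/v$. Thus, when $\Delta$ and $\eta$ are small, Step~2 supplies the right amount of estimation uncertainty for the frequency with which the reserve exceeds its quantile. By Theorem~\ref{t:BE}, reducing the variance by a fixed fraction would destroy this property. Given all of $\cD$, on the other hand, $M$ has only process variance, which is why (iii) needs its last term.
\end{rem}

\subsection{The Mack bootstrap with a correct family}

The term $\Dy$ reflects the unknown shape of a few large future cells. If the family supplies this shape, only the old corner matters.

\begin{ann}[Correct family]\label{a:correct}
The law $\cG_c$ of $Z$ in Assumption~\ref{a:fam} depends on $c$ only and extends to a weakly continuous family $(\cG_c)_{c\ge0}$ of laws without atoms. For every future cell, the law of $C_{i,j+1}/C_{i,j}$ given $C_{i,0},\dots,C_{i,j}$ belongs to the bootstrap family.
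\end{ann}

The first sentence holds for the three families above, with $\cG_0=\cN(0,1)$.

\begin{thm}[Validity under correct specification]\label{t:correct}
Consider a sequence of models satisfying Assumptions~\ref{a:mack}, \ref{a:mom}, \ref{a:fam} and~\ref{a:correct} with a fixed $\kappa$ and a fixed family. If $\Do\to0$ and $\eta\to0$, then $P(R\le\wh R+q^*(\alpha))\to\alpha$ for every $\alpha\in(0,1)$.
\end{thm}

Fixed parameter sequences with $f_j\ge1$, $\prod_jf_j<\infty$ and $\sum_j(j+1)^2\sigma_j^2<\infty$, as in \citet{sj2024}, give $\Do\to0$, while $\Dy$ stays bounded away from zero. This explains why the family matters in their framework. Our moment and support conditions differ from theirs, and Theorem~\ref{t:correct} allows non-negligible estimation error.

\section{Lower Bounds for All Reserving Methods}\label{sec:lower}

A \emph{design} $\vartheta$ consists of $I$, $J$, the parameters $f_j$ and $\sigma_j^2$, and exposures with $\mu_{i,0}\le\kappa\mu_{i',0}$. Let $\cP(\vartheta)$ be the set of laws that satisfy Assumptions~\ref{a:mack} and~\ref{a:mom} with $\eta=0$ and have
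\begin{itemize}
\item the variance parameters $\sigma_j^2$,
\item expected initial claims $\nu\mu_{i,0}$ for some volume $\nu>0$, and
\item development factors $f_j'$ with $\sum_j|\log(f_j'/f_j)|\le1$.
\end{itemize}
On $\cP(\vartheta)$, the corner index is within an absolute factor of the index $\Delta$ of $\vartheta$. The procedures below are arbitrary measurable functions of $\cD$, and they may depend on $\vartheta$.

\begin{thm}[Minimax lower bound]\label{t:minimax}
There is $c_0>0$, depending only on $\kappa$, such that for every design and every estimator $\wh F$,
\[
\sup_{P\in\cP(\vartheta)}E\,d_K\big(\wh F,\cL(M)\big)\ge
c_0\max\Big\{\Delta^3,\ \sum_jm_j^{-1/2}\Big(\frac{w_jn_j}N\Big)^{3/2}\Big\}.
\]
Consequently, for $0<\delta\le1$, the largest minimax risk among designs with $\Delta\le\delta$ is of exact order $\sqrt\delta$, and the Mack bootstrap attains this order.
\end{thm}

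Exact coverage at a single level is a weaker requirement than consistency. It can be met trivially by reporting a huge number with probability $\alpha$ and a hugely negative one otherwise. Once this is excluded, it too is impossible unless $\Delta$ is small.

\begin{thm}[Impossibility of exact coverage]\label{t:imposs}
For $\alpha\in(0,1)$ and $\delta,a>0$ there is $c_1=c_1(\alpha,\delta,a,\kappa)>0$ with the following property. Let $\vartheta$ be a design with $\Delta\ge\delta$, and let $q=q(\cD)$ satisfy $P(q>a\sqrt v)\le\alpha/2$ for all $P\in\cP(\vartheta)$. Then
\[
\sup_{P\in\cP(\vartheta)}\big|P(R\le\wh R+q)-\alpha\big|\ge c_1 .
\]
For $q=q^*(\alpha)$, this conclusion always holds with $a=3(1-\alpha)^{-1/2}$.
\end{thm}

Together with Section~\ref{sec:upper}, these results give the following characterization.

\begin{cor}[Necessary and sufficient condition]\label{c:iff}
Fix $\alpha\in(0,1)$ and a family satisfying Assumption~\ref{a:fam}. For any sequence of designs, the following are equivalent, where (b)--(e) are understood uniformly over $\cP(\vartheta)$.
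\begin{itemize}
\item[(a)] $\Delta\to0$.
\item[(b)] The Mack bootstrap is consistent, that is, $E\,d_K(\cL^*(M^*),\cL(M))\to0$.
\item[(c)] Some estimator of $\cL(M)$ is consistent.
\item[(d)] $P(R\le\wh R+q^*(\alpha))\to\alpha$.
\item[(e)] $P(R\le\wh R+q)\to\alpha$ for some forecast with $q=O_P(\sqrt v)$.
\end{itemize}
\end{cor}

\begin{rem}[On the scope of the lower bounds]
The laws used in the proofs have bounded claims, so the obstruction is not caused by infinite moments. They do use that Mack's model lets the shape of the innovations differ between accident years. Further assumptions, such as Assumption~\ref{a:correct}, can therefore help. Conservative bounds are not excluded either.
\end{rem}

\section{Examples}\label{sec:ex}

In this section, $f_j\ge1$ and $\prod_jf_j$ is bounded. Up to bounded factors, $w_j$ is then proportional to $\sigma_j^2m_j/n_j$. Every design is realized by models with $\eta=0$; see Appendix~\ref{app:lower}.

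\subsection{Finer time grids}
Suppose that a fixed time span is divided into ever shorter periods. Let $J=\lfloor aI\rfloor$ with $0<a\le1$, and let $\sigma_j^2$ be proportional to $s(x_j)$, where $x_j=m_j/N$. Here $s$ is continuous on $[0,1]$ and positive on $(0,1)$, with $s(x)=O((1-x)^2)$ if $a=1$. Then
\[
w_j\asymp\frac{s(x_j)x_j}{N(1-x_j)},\qquad
\Delta\asymp\frac1{N^2}\sum_j\frac{s(x_j)}{(1-x_j)^2}\asymp\frac1N,\qquad
\frac{v_E}v\asymp\sum_jw_jx_j\asymp1 .
\]
The estimation error is of first order, and the Mack bootstrap has coverage error $O(N^{-1/2}+\eta)$ for any family satisfying Assumption~\ref{a:fam}.

\subsection{Decreasing variance parameters}
Let $J=I\to\infty$, and let $(\sigma_j^2)$ be a fixed non-increasing sequence. Since $1/n_j$ increases with $j$, Chebyshev's sum inequality gives
\[
\Do=O\Big(\frac{\sum_jm_j/n_j^2}{\sum_jm_j/n_j}\Big)=O\Big(\frac1{\log N}\Big).
\]
So the condition on $\Do$ in Theorem~\ref{t:correct} always holds. Moreover,
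\[
\Delta\to0\quad\Longleftrightarrow\quad\sum_{j=0}^\infty(j+1)\sigma_j^2=\infty .
\]
Indeed, for fixed $j$ the weight $w_j$ is of order $1/Z_N$, where $Z_N=\sum_k\sigma_k^2m_kN/n_k$. If the series diverges, then $Z_N\to\infty$ and hence $\Dy\to0$. If it converges, then $Z_N=O(1+\sigma^2_{\lfloor N/2\rfloor}N^2\log N)$. This is bounded along a subsequence, because $\sum1/(j\log j)$ diverges.

\subsection{Triangles of fixed size}
We always have $\Delta\ge4/N$. For a triangle of fixed size, no increase in volume makes the Mack bootstrap, or any competitor covered by Theorem~\ref{t:imposs}, exact on the basis of Mack's assumptions alone.

\section{Conclusion}\label{sec:concl}

Under the stated regularity conditions, Mack's two conditional moments suffice for asymptotically exact reserve quantiles if and only if no accident year carries a positive share of the prediction variance. In that case the original Mack bootstrap delivers these quantiles, whichever admissible family is used and however large the estimation error is. Otherwise, exact quantiles require information beyond Mack's model.

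We have not computed numerical values of the constants, so the bounds do not certify a given small triangle. The order $\sqrt\Delta$ is optimal over all designs with index at most $\Delta$, but faster rates may hold for particular designs.

\appendix

\section{Auxiliary results for Section~\ref{sec:upper}}\label{app:aux}

\subsection{Conventions and tools}

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\kappa$ and $K_0$. Put $\rho=\sqrt\Delta+\eta$. For martingale differences $d_k$, Burkholder's inequality gives
\begin{equation}\label{eq:burk}
\Big\|\sum_kd_k\Big\|_p^2\lesssim\sum_k\|d_k\|_p^2\quad(p=3,4),\qquad
E\Big|\sum_kd_k\Big|^{4/3}\lesssim\sum_kE|d_k|^{4/3}.
\end{equation}

For a square integrable function $Y$ of independent random elements $X_i$, let
\[
\cE(Y)=\sum_iE\big(Y-E(Y\mid X_k,\,k\ne i)\big)^2=\frac12\sum_iE(Y-Y^{(i)})^2,
\]
where $Y^{(i)}$ is computed with an independent copy of $X_i$. Then $\cE^{1/2}$ is a seminorm, and $\cE(Y)=\sum_S|S|\,EY_S^2$ for the Hoeffding decomposition $Y=\sum_SY_S$. In particular, $\cE(Y)\le2EY^2$ if $Y$ is a sum of square integrable functions of at most two of the $X_i$.

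\begin{lem}[\citealp{cs2007}]\label{l:CS}
Let $Y_0=\sum_ig_i(X_i)$ with $Eg_i(X_i)=0$ and $EY_0^2=1$. Then
\[
d_K\big(\cL(Y_0+Y),\cN(0,1)\big)\le6.1\sum_iE|g_i(X_i)|^3+\|Y\|_2+\cE(Y)^{1/2}.
\]
\end{lem}

This is inequality (2.5) in their Theorem~2.1, applied with the leave-one-out variables $E(Y\mid X_k,k\ne i)$ and followed by the Cauchy--Schwarz inequality. We also use an elementary \emph{perturbation rule}. If $Y'=(1+y_1)Y+y_2$, where $|y_1|,|y_2|\le\epsilon\le1/2$ outside an event of probability $p$, then
\[
d_K(\cL(Y'),\cN(0,1))\le d_K(\cL(Y),\cN(0,1))+O(\epsilon)+p .
\]

Unless stated otherwise, the $X_i$ are the rows. We call a variable \emph{additive} if it is a sum of centered functions of single rows, and \emph{small} if $EY^2+\cE(Y)\lesssim\Delta$.

Multiplying the columns by positive constants multiplies $M$, $M^*$, $\sqrt v$ and $\sqrt{\wh v}$ by a common factor. It preserves the residuals, $w_j$, $\eta$, and the values of $c$ and $Z$ in Assumption~\ref{a:fam}. We may therefore assume throughout the appendices that
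\[
f_j=1,\qquad \mu_{i,j}=u_i\in[1/\kappa,1],\qquad u:=\sum_iu_i=s_j+t_j .
\]
The rows are then martingales, $u_i\sum_j\sigma_j^2\le\Var C_{i,J}$, and $v_j=\sigma_j^2s_ju/t_j$. Hence $s_j\asymp m_j$, $t_j\asymp n_j$ and
\begin{equation}\label{eq:basic}
\|C_{i,j}\|_4\lesssim1,\qquad\|\eps_{i,j}\|_4^2\lesssim\sigma_j^2,\qquad
\sum_j\sigma_j^2\lesssim1,\qquad\sigma_j^2\asymp\frac{vw_jn_j}{Nm_j}.
\end{equation}
Note that $\Do\ge1/N$ and $\Dy\ge1/J$. Put $b_l=\sum_{j\ge l}\sigma_j^2$ and $\lambda_j=1/m_j+1/n_j+\Do$. By \eqref{eq:basic},
\begin{equation}\label{eq:sums}
\sum_lb_l\asymp v_P,\qquad b_l\lesssim v\sum_{j\ge l}\frac{w_j}{m_j},\qquad
\sum_j\frac{\sigma_j^2m_j^2\lambda_j}{n_j}\asymp v\sum_jw_j\frac{m_j\lambda_j}N\lesssim v\Do .
\end{equation}

\begin{lem}\label{l:gamma}
We have $\gamma:=\sum_j\sigma_j^2/n_j\lesssim\Do$ and $\sum_j\sigma_j^2/n_j^2\lesssim\Do^2$.
\end{lem}

\begin{proof}
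We have $v\lesssim N^2\gamma$. So \eqref{eq:basic} gives $\sigma_j^2/n_j^2\lesssim\gamma w_j/n_j$ if $m_j\ge N/2$. The other columns contribute $O(N^{-2})$ to $\sum_j\sigma_j^2/n_j^2$. By Cauchy--Schwarz,
$\gamma^2\lesssim\sum_j\sigma_j^2/n_j^2\lesssim\gamma\Do+\Do^2$, and both claims follow.
\end{proof}

\subsection{Expansion of the predictive root}

Let $\cB_j$ be generated by all $C_{i,k}$ with $k\le j$, whether observed or not. Put
\begin{gather*}
A_j=\sum_{i<n_j}\eps_{i,j},\qquad B_j=\sum_{i\ge n_j}\eps_{i,j},\qquad Q_l=C_{I-l,l},\\
\ol C_{i,j}=\max(C_{i,j},u_i/\kappa),\qquad \ol T_j=\max(T_j,t_j/\kappa),\qquad
e_j=A_j/\ol T_j,\qquad h_j=1/\ol T_j-1/t_j .
\end{gather*}
Then $E(A_j\mid\cB_j)=0$, $E(A_j^2\mid\cB_j)=\sigma_j^2T_j$, $\|A_j\|_4^2\lesssim n_j\sigma_j^2$, and
\begin{equation}\label{eq:T}
\frac{T_j}{\ol T_j^2}\lesssim\frac1{n_j},\qquad
h_j^2\,(n_j+T_j)\lesssim\frac{(T_j-t_j)^2}{n_j^3},\qquad\|T_j-t_j\|_4^2\lesssim n_j .
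\end{equation}

Let $\Omega_0$ be the event that $C_{i,j}\ge u_i/\kappa$ for all $i+j\le I$. It has probability $1-\eta$, and on it $\wh f_j=1+e_j$. In the rest of this appendix, we compute $\wh S_j$ and $M$ with $1+e_j$ in place of $\wh f_j$, which changes nothing on $\Omega_0$. From $\wh S_{j+1}=(1+e_j)\wh S_j+Q_{j+1}$ we get
\begin{equation}\label{eq:M}
\wh S_j=\sum_{l\le j}Q_l+\sum_{l<j}\wh S_le_l,\qquad M=\sum_jB_j-\sum_j\wh S_je_j .
\end{equation}
Therefore $M=W-D$, where
\[
W=\sum_j\Big(B_j-\frac{s_j}{t_j}A_j\Big),\qquad
D=\sum_j\Big(\frac{\wh S_j}{\ol T_j}-\frac{s_j}{t_j}\Big)A_j .
\]
The variable $W=\sum_iW_i$ is additive with variance $v$. We can write $W_i=\sqrt v\sum_j\beta_{i,j}\eps_{i,j}/(\sigma_j\sqrt{u_i})$, where $\sum_{i,j}\beta_{i,j}^2=1$ and
\begin{equation}\label{eq:beta}
\beta_{i,j}\asymp\Big(\frac{w_jn_j}{Nm_j}\Big)^{1/2}\quad(i\ge n_j),\qquad
-\beta_{i,j}\asymp\Big(\frac{w_jm_j}{Nn_j}\Big)^{1/2}\quad(i<n_j).
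\end{equation}
By \eqref{eq:burk}, $\|W_i\|_4^2\lesssim EW_i^2\lesssim v\Delta$. Hence
\begin{equation}\label{eq:lyap}
\sum_iE|W_i|^3\lesssim v^{3/2}\sqrt\Delta,\qquad\sum_iEW_i^4\lesssim v^2\Delta .
\end{equation}
We also have $\wh S_j-s_j=G_j+H_j$, where $G_j$ is additive:
\[
G_j=\sum_{l\le j}(Q_l-u_{I-l})+\sum_{l<j}\frac{s_l}{t_l}A_l,\qquad
H_j=\sum_{l<j}\Big(\frac{\wh S_l}{\ol T_l}-\frac{s_l}{t_l}\Big)A_l .
\]

\begin{lem}\label{l:root}
\begin{itemize}
\item[(i)] $\|G_j\|_4^2+E(\wh S_j-s_j)^2\lesssim m_j^2(1/m_j+\Do)$ and $EH_j^2\lesssim m_j^2\Do\lambda_j$.
\item[(ii)] $D=D_1+D_2+D_3$, where $ED_k^2+\cE(D_k)\lesssim v\Do$ for $k=1,2$, and $ED_3^2\lesssim v\Do^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{eq:burk}, $\|G_j\|_4^2\lesssim m_j+m_j^2\gamma$. We have $E(e_k\mid\cB_k)=0$ and $E(e_k^2\mid\cB_k)\lesssim\sigma_k^2/n_k$. So $Q_l\prod_{l\le k<j}(1+e_k)$ is bounded in $L^2$, and $\|\wh S_j\|_2\lesssim m_j$. Now \eqref{eq:M} gives $E(\wh S_j-s_j)^2\lesssim m_j+m_j^2\gamma$. Write $\wh S_l/\ol T_l-s_l/t_l=(\wh S_l-s_l)/\ol T_l+s_lh_l$. Orthogonality of martingale differences, \eqref{eq:T} and Lemma~\ref{l:gamma} give
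\[
EH_j^2\lesssim\sum_{l<j}\frac{\sigma_l^2m_l^2\lambda_l}{n_l}\lesssim m_j\Do+m_j^2\Do^2\le m_j^2\Do\lambda_j .
\]

(ii) Put
\[
D_1=\sum_j\frac{G_j}{t_j}A_j,\qquad D_2=\sum_js_jh_jA_j,\qquad
D_3=\sum_j\Big(G_jh_j+\frac{H_j}{\ol T_j}\Big)A_j .
\]
These are sums of martingale differences. By (i), \eqref{eq:T} and $\|T_j\|_2\lesssim n_j$, both $ED_1^2$ and $ED_2^2$ are at most of order $\sum_j\sigma_j^2m_j^2\lambda_j/n_j\lesssim v\Do$. Likewise,
\[
ED_3^2\lesssim\sum_j\frac{\sigma_j^2m_j^2}{n_j}\Big(\frac{1/m_j+\Do}{n_j}+\Do\lambda_j\Big)\lesssim v\Do^2,
\]
since $1/(m_jn_j)\le\lambda_j/N\le\Do\lambda_j$. As $D_1$ is a sum of functions of at most two rows, $\cE(D_1)\le2ED_1^2$.

For $D_2$, replace row $i$ by an independent copy and mark the new quantities by a prime. Then
\[
D_2-D_2'=\sum_{j:\,n_j>i}s_j\big[(h_j-h_j')A_j+h_j'(\eps_{i,j}-\eps'_{i,j})\big]
\]
is a sum of martingale differences for the filtration that includes the copy. We have $(h_j-h_j')^2T_j\lesssim(C_{i,j}-C'_{i,j})^2/n_j^3$, and $E[h_j'^2(C_{i,j}+C'_{i,j})]\lesssim n_j^{-3}$ by \eqref{eq:T}. So the $j$th term has second moment $O(\sigma_j^2m_j^2/n_j^3)$. Summing over $i<n_j$ and $j$ gives $\cE(D_2)\lesssim\sum_j\sigma_j^2m_j^2/n_j^2\lesssim v\Do$.
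\end{proof}

\subsection{Expansion of Mack's formula}

For observed cells, put $z_{i,j}=\eps_{i,j}/(\sigma_j\ol C_{i,j}^{1/2})$. Then $E(z_{i,j}\mid\cB_j)=0$, $E(z_{i,j}^2\mid\cB_j)=C_{i,j}/\ol C_{i,j}\le1$ and $Ez_{i,j}^4\lesssim1$. Define
\[
\bar z_j=\frac1{n_j}\sum_{i<n_j}z_{i,j}^2,\qquad
\xi_j=\frac1{n_j}\sum_{i<n_j}\Big(z_{i,j}^2-\frac{C_{i,j}}{\ol C_{i,j}}\Big),\qquad
\zeta_j=\xi_j+\frac{1+\xi_j-A_j^2/(\sigma_j^2\ol T_j)}{n_j-1},
\]
with $\zeta_j=-1$ if $n_j=1$. The variable $\xi_j$ is additive, and
\begin{equation}\label{eq:zeta}
E\xi_j^2+E\zeta_j^2+\|\zeta_j-\xi_j\|_2\lesssim1/n_j .
\end{equation}
Since $(n_j-1)\wh\sigma_j^2=\sum_{i<n_j}\eps_{i,j}^2/C_{i,j}-A_j^2/T_j$, we have
\begin{equation}\label{eq:sig}
\wh\sigma_j^2=\sigma_j^2(1+\zeta_j)\le2\sigma_j^2\bar z_j\qquad\text{on }\Omega_0 .
\end{equation}

The products $\Pi_j=\prod_{l<j}(1+e_l)$ form a martingale with $E(\Pi_J-1)^2\lesssim\gamma$. Let $V=\sum_iC_{i,0}$ and
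\[
\Omega_1=\Omega_0\cap\big\{\max\nolimits_{j\le J}|\Pi_j-1|\le\tfrac12,\ |V/u-1|\le\tfrac12\big\}.
\]
By Doob's inequality, $P(\Omega_1^c)\lesssim\eta+\Do$. On $\Omega_1$, every product of consecutive $\wh f_j$ lies in $[1/3,3]$.

\begin{lem}\label{l:var}
There is an additive $Y$ with $EY^2\lesssim\Delta$ and $E\big[|\wh v/v-1-Y|;\Omega_1\big]\lesssim\Delta$. Moreover, $E\big[|\wh v_j/v_j-1|;\Omega_1\big]\lesssim\lambda_j^{1/2}$, and on $\Omega_1$,
\begin{equation}\label{eq:vj}
\wh v_j\lesssim v_j\,\bar z_j\,\frac1{m_j}\sum_{l\le j}Q_l .
\end{equation}
\end{lem}

\begin{proof}
Since $T_{j+1}+Q_{j+1}=\wh f_jT_j$, induction gives $\wh S_j+T_j=V\Pi_j$ on $\Omega_0$. Thus $\wh v_j/v_j=(1+\zeta_j)g(y_j)$ there, where
\begin{align*}
y_j&=\big(\Pi_J-1,\ \Pi_{j+1}-1,\ \Pi_j-1,\ V/u-1,\ T_j/t_j-1,\ \wh S_j/s_j-1\big),\\
g(x)&=\frac{(1+x_1)^2(1+x_3)(1+x_4)}{(1+x_2)^2(1+x_5)}\,(1+x_6).
\end{align*}
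The fraction and its first two derivatives are bounded on the convex set where $|x_1|,\dots,|x_4|\le1/2$ and $1+x_5\ge1/\kappa$. This gives \eqref{eq:vj} and, on $\Omega_1$,
\[
|g(y_j)-1|\lesssim|y_j|,\qquad|g(y_j)-1-g'(0)y_j|\lesssim|y_j|^2 .
\]
As $E|y_j|^2\lesssim\lambda_j$, the bound for $\wh v_j/v_j-1$ follows from \eqref{eq:zeta}.

Next, by \eqref{eq:T} and Lemma~\ref{l:gamma}, the variable
\[
\Pi_j-1-\sum_{l<j}\frac{A_l}{t_l}=\sum_{l<j}\Big(\frac{\Pi_l-1}{\ol T_l}+h_l\Big)A_l
\]
has second moment at most of order $\sum_l\sigma_l^2(\gamma/n_l+n_l^{-2})\lesssim\Do^2$. Together with Lemma~\ref{l:root}(i), this yields an additive vector $y_j^\circ$ with $E|y_j-y_j^\circ|^2\lesssim\lambda_j^2$. Put $Y=\sum_jw_j(\xi_j+g'(0)y_j^\circ)$. By Jensen's inequality, $EY^2\lesssim\sum_jw_j\lambda_j\le2\Delta$. On $\Omega_1$,
\[
|\wh v/v-1-Y|\lesssim\sum_jw_j\big(|\zeta_j-\xi_j|+|y_j-y_j^\circ|+|y_j|^2+|\zeta_j||y_j|\big),
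\]
and the right side has mean $O(\sum_jw_j\lambda_j)$.
\end{proof}

\subsection{The bootstrap quantities}

\begin{lem}\label{l:resid}
There is an event $\Omega_2\subset\Omega_1$ in $\sigma(\cD)$ with $P(\Omega_2^c)\lesssim\eta+\Do^{1/2}+(JN)^{-1/3}\lesssim\rho$ on which $\sum_j\wh\sigma_j^2\lesssim1$, the pool is not empty, and $E^*|r^*_{i,j}|^3\lesssim1$.
\end{lem}

\begin{proof}
The bound by $\rho$ holds because $(JN)^{-1/3}\le J^{-1/2}\le\Dy^{1/2}$. The claim on $\sum_j\wh\sigma_j^2$ follows from \eqref{eq:sig} and $E|\sum_j\sigma_j^2\zeta_j|\lesssim\sum_j\sigma_j^2n_j^{-1/2}\lesssim\gamma^{1/2}$.

Let $n=\sum_jn_j$, so that $JN/2\le n\le JN$. Sums over $i$ run over $i<n_j$. For a small constant $\epsilon>0$, call column $j$ \emph{regular} if
\[
n_j\ge4,\quad|\zeta_j|\le\tfrac12,\quad\sum_iC_{i,j}^2\le2\kappa n_j,\quad
\Big|\sum_iz_{i,j}\Big|\le\epsilon n_j,\quad|e_j|\le\epsilon\sigma_j .
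\]
By Chebyshev's inequality, this fails with probability $O(1/n_j)$. The sum of $n_j^{3/2}$ over the irregular columns thus has mean $O(J\sqrt N)$. Outside an event of probability $O(N^{-1/2})$ it is at most $n/2$, which we now assume.

On $\Omega_0$, the residuals of a regular column are
\[
\wh r_{i,j}=(1+\zeta_j)^{-1/2}\big(z_{i,j}-e_j\sqrt{C_{i,j}}/\sigma_j\big).
\]
For small $\epsilon$ their mean is at most $1/2$ in modulus, while $\sum_i\wh r_{i,j}^{\,2}=n_j-1\ge3n_j/4$. Hence $\sum_i(\wh r_{i,j}-x)^2\ge n_j/2$ for all $x$. The pool therefore has between $n/2$ and $n$ elements, and variance at least $1/4$ before standardization. Further, $\sum_i|\wh r_{i,j}|^3$ is $O(n_j+\sum_i|z_{i,j}|^3)$ in a regular column and at most $n_j^{3/2}$ in any column. So
\[
E^*|r^*_{i,j}|^3\lesssim1+\frac1n\sum_{i,j}|z_{i,j}|^3 .
\]

Let $p_{i,j}=E(|z_{i,j}|^3\mid\cB_j)\le E(z_{i,j}^4\mid\cB_j)^{1/2}$. It depends on row $i$ only and is bounded in $L^2$. Thus $\sum_{i,j}p_{i,j}$ has mean $O(n)$ and variance $O(NJ^2)$, and it is $O(n)$ with probability $1-O(1/N)$. Ordered by columns and then by rows, the variables $|z_{i,j}|^3-p_{i,j}$ are martingale differences bounded in $L^{4/3}$. By \eqref{eq:burk}, their sum exceeds $n$ with probability $O(n^{-1/3})$.
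\end{proof}

The bootstrap error will be bounded in terms of
\begin{gather*}
\Theta_1=\sum_j\frac{\sigma_j^2\bar z_j}{n_j},\qquad
\Theta_2=\sum_j\frac{w_j\bar z_j}{m_jn_j^2}\sum_{l\le j}Q_l\sum_{i<n_j}C_{i,j}^2,\qquad
\Theta_3=\frac1{vv_P}\sum_lQ_l^2\Big(\sum_{j\ge l}\sigma_j^2\bar z_j\Big)^2 .
\end{gather*}
For $l\le j$, the variable $Q_l$ is independent of the rows $i<n_j$. Lemma~\ref{l:gamma} and \eqref{eq:sums} therefore give
\begin{equation}\label{eq:Theta}
E\Theta_1+E\Theta_2\lesssim\Do,\qquad E\Theta_3\lesssim b_0/v\lesssim\Dy .
\end{equation}

\begin{lem}\label{l:theta}
The variable $\theta=(\Theta_1+\Theta_2+\Theta_3)^{1/2}$ is small.
\end{lem}

\begin{proof}
When multiplied out, $\theta^2$ is a sum of non-negative terms, each depending on at most three rows. Let $\theta_i\ge0$ be the square root of the sum of the terms that do not involve row $i$. Then $\cE(\theta)\le\sum_iE(\theta-\theta_i)^2\le\sum_iE(\theta^2-\theta_i^2)\le3E\theta^2\lesssim\Delta$.
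\end{proof}

Put $e_j^*=f_j^*/\wh f_j-1$, $X^*=\max_{j\le J}|\prod_{k<j}(1+e_k^*)-1|$ and $\wh b_l=\sum_{j\ge l}\wh\sigma_j^2$. If $X^*\le1/2$, then all $f_j^*$ are positive and $M^*=M_1^*+M_2^*$, where
\[
M_1^*=\sum_lZ_l^*,\qquad Z_l^*=\sum_{j\ge l}\eps^*_{I-l,j}\prod_{k>j}f_k^*,\qquad
M_2^*=\sum_lQ_l\Big(\prod_{j\ge l}f_j^*-\prod_{j\ge l}\wh f_j\Big)
\]
and $\eps^*_{i,j}=C^*_{i,j+1}-f_j^*C^*_{i,j}$. We define $M_2^*$ by this formula for all values of $r^*=(r^*_{i,j})$.

\begin{lem}\label{l:struct}
On $\Omega_2$ the following holds.
\begin{itemize}
\item[(i)] $E^*X^{*2}\lesssim\Theta_1$.
\item[(ii)] $M_2^*=W^*+D^*$, where $W^*$ is linear in $r^*$ with variance $\wh v_E$. The third absolute moments of its summands add up to $O(\wh v\sqrt{v\Theta_2})$. With $\cE^*$ taken with respect to the $r^*_{i,j}$, we have $E^*D^{*2}+\cE^*(D^*)\lesssim\wh v\,\Theta_1$.
\item[(iii)] Given $r^*$ with $X^*\le1/2$, the $Z_l^*$ are independent and centered, with $\|Z_l^*\|_3^2\lesssim Q_l\wh b_l$. The $j$th term of $Z_l^*$ has variance $\wh\sigma_j^2\wh C_{I-l,j}\prod_{k>j}\wh f_k^{\,2}$ times a factor $1+O(X^*)$ that lies in $[1/27,27]$.
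\end{itemize}
\end{lem}

\begin{proof}
The $e_j^*$ are independent and centered, with variances $\wh\gamma_j=\wh\sigma_j^2/(\wh f_j^{\,2}T_j)$. On $\Omega_2$ we have $\wh\gamma:=\sum_j\wh\gamma_j\lesssim\min(1,\Theta_1)$. Doob's inequality gives (i).

For (ii), let $U_j=\wh S_j\prod_{k\ge j}\wh f_k$. Then $M_2^*=\sum_{S\ne\emptyset}U_{\min S}\prod_{j\in S}e_j^*$, where $S$ runs over sets of columns. The terms with $|S|=1$ form $W^*$, whose variance is $\sum_jU_j^2\wh\gamma_j=\wh v_E$. The term of $S$ has Hoeffding degree $|S|$, so
\[
E^*D^{*2}\le\cE^*(D^*)=\sum_{|S|\ge2}|S|\,U_{\min S}^2\prod_{j\in S}\wh\gamma_j
\le\wh v_E\sum_{k\ge1}\frac{(k+1)\wh\gamma^k}{k!}\lesssim\wh v\,\Theta_1 .
\]
Since $U_j^2\wh\gamma_j\le\wh v_j$, the sum of the third moments is at most of order
\[
\sum_j\wh v_j^{3/2}\sum_{i<n_j}\Big(\frac{C_{i,j}}{T_j}\Big)^{3/2}
\le\wh v\,\Big(\sum_j\wh v_j\sum_{i<n_j}\frac{C_{i,j}^2}{T_j^2}\Big)^{1/2}\lesssim\wh v\sqrt{v\Theta_2}.
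\]
Here we used Cauchy--Schwarz twice and then \eqref{eq:vj}.

In (iii), each product of consecutive $f_j^*$ equals that of the $\wh f_j$ times a factor $1+O(X^*)$ in $[1/3,3]$. This gives the variances. By Assumption~\ref{a:fam}, the third absolute moment of $\eps^*_{i,j}$ given $C^*_{i,j}$ is at most $K_0(\wh\sigma_j^3C_{i,j}^{*3/2}+\wh\sigma_j^6/f_j^{*3})$. Let $x=\max_j\|C^*_{I-l,j}\|_3$, which is finite. Then $\|\eps^*_{I-l,j}\|_3^2\lesssim\wh\sigma_j^2(1+x)$, and \eqref{eq:burk} gives $x\lesssim Q_l+(1+x)^{1/2}$. As $Q_l\ge\kappa^{-2}$, we get $1+x\lesssim Q_l$. A second use of \eqref{eq:burk} bounds $\|Z_l^*\|_3$.
\end{proof}

\begin{lem}\label{l:bootBE}
There is an event $\Omega_3\subset\Omega_2$ in $\sigma(\cD)$ with $P(\Omega_3^c)\lesssim\rho$ on which $\wh v\ge v/2$ and
\[
d_K\big(\cL^*(M^*/\sqrt{\wh v}),\cN(0,1)\big)\lesssim\theta .
\]
\end{lem}

\begin{proof}
On $\Omega_1$ we have $\wh v_P\asymp\sum_lQ_l\wh b_l\gtrsim\sum_j\wh\sigma_j^2m_j$. By \eqref{eq:zeta}, \eqref{eq:basic} and $\sum_jw_jn_j\ge1/\Do$,
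\[
E\sum_j\sigma_j^2m_j1\{\zeta_j<-\tfrac12\}\lesssim\sum_j\frac{\sigma_j^2m_j}{n_j}\asymp\frac vN\lesssim\Do\sum_j\sigma_j^2m_j .
\]
So $\wh v_P\gtrsim v_P$ with probability $1-O(\rho)$. Let $\Omega_3$ be the part of $\Omega_2$ on which this holds, $\wh v\ge v/2$ and $\theta\le1$. By Lemmas~\ref{l:var} and~\ref{l:theta}, $P(\Omega_3^c)\lesssim\rho$. We work on $\Omega_3$.

Let $s^2=\wh v_P/\wh v$ and $Y^*=M_2^*/\sqrt{\wh v}$, and let $Z$ be an independent standard normal variable. Split $Z$ into arbitrarily many independent normal summands. Lemmas~\ref{l:CS} and~\ref{l:struct}(ii) then give
\begin{equation}\label{eq:smooth}
d_K\big(\cL^*(sZ+Y^*),\cN(0,1)\big)\lesssim\theta .
\end{equation}
If $Y^*\in[y,y+s]$ and $|Z|\le1$, then $sZ+Y^*\in[y-s,y+2s]$. Hence
\begin{equation}\label{eq:anti}
\sup_yP^*(Y^*\in[y,y+s])\lesssim s+\theta .
\end{equation}

Let $F$ be the distribution function of $M_1^*/\sqrt{\wh v}$ given $r^*$, where $X^*\le1/2$. Put $\Lambda=\sum_l(Q_l\wh b_l/\wh v)^{3/2}$. For a sum of independent centered variables with variance $\tau^2$ and third absolute moments adding up to $\ell$, the distribution function differs from $\Phi(y/\tau)$ by $O(\ell/(\tau+|y|)^3)$ \citep{bikelis1966}. Together with Chebyshev's inequality and Lemma~\ref{l:struct}(iii), this gives
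\[
|F(y)-\Phi(y/s)|\lesssim\frac{\min(1,\Lambda/s^3)}{1+y^2/s^2}+X^* .
\]
Put $y=x-Y^*$ and take expectations, using \eqref{eq:anti} on consecutive intervals of length $s$. Since $P^*(X^*>1/2)+E^*X^*\lesssim\theta$, we obtain
\[
\big|P^*(M^*\le x\sqrt{\wh v})-P^*(sZ+Y^*\le x)\big|
\lesssim\min(1,\Lambda/s^3)(s+\theta)+\theta\lesssim\Lambda/s^2+\theta .
\]
By Cauchy--Schwarz, $(\Lambda/s^2)^2\lesssim\sum_lQ_l^2\wh b_l^{\,2}/(\wh v\,\wh v_P)\lesssim\Theta_3$. The claim now follows from \eqref{eq:smooth}.
\end{proof}

\section{Proofs of Section~\ref{sec:upper}}

\subsection{Proof of Theorem~\ref{t:BE}}

We may assume that $\rho$ is below a small constant. By Lemma~\ref{l:root}, $(D_1+D_2)/\sqrt v$ is small and $P(|D_3|>\sqrt{v\Delta})\lesssim\Delta$. So Lemma~\ref{l:CS}, \eqref{eq:lyap} and the perturbation rule give the claim with $v$ in place of $\wh v$.

For the studentized root we prove more. For every small $Y'$,
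\begin{equation}\label{eq:strong}
d_K\big(\cL(M/\sqrt{\wh v}+Y'),\cN(0,1)\big)\lesssim\rho,
\end{equation}
with any convention on the event $\wh v=0$.

Let $Y=\sum_iY_i$ be the additive variable of Lemma~\ref{l:var}. With probability $1-O(\rho)$, the event $\Omega_1$ occurs and both $|\wh v/v-1-Y|$ and $Y^2$ are at most $\sqrt\Delta$. Then $\wh v>0$ and
\[
\sqrt{v/\wh v}=(1-Y/2)\big(1+O(\sqrt\Delta)\big).
\]
On $\Omega_0$,
\[
M(1-Y/2)=W-D_1-D_2-WY/2+(DY/2-D_3).
\]
The last bracket has $L^1$ norm $O(\sqrt v\,\Delta)$, so it exceeds $\sqrt{v\Delta}$ in modulus with probability $O(\sqrt\Delta)$. By \eqref{eq:lyap}, outside an event of probability $O(\Delta)$ the product $WY$ equals
\[
D_4=\sum_{i\ne k}W_iY_k+\sum_iW_i1\{W_i^2\le v\}Y_i .
\]
The first sum has second moment at most $2vEY^2$. The variance and the squared mean of the second are each at most $vEY^2$. As $D_4$ is a sum of functions of at most two rows, $D_4/\sqrt v$ is small. Finally, $P(|Y'|>1)\lesssim\Delta$. Altogether, with probability $1-O(\rho)$,
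\[
\frac M{\sqrt{\wh v}}+Y'=\big(1+O(\sqrt\Delta)\big)
\Big(\frac W{\sqrt v}-\frac{D_1+D_2+D_4/2}{\sqrt v}+Y'\Big)+O(\sqrt\Delta).
\]
Lemma~\ref{l:CS}, \eqref{eq:lyap} and the perturbation rule yield \eqref{eq:strong}. Taking $Y'=0$ proves the theorem. \qed

\subsection{Proof of Theorem~\ref{t:boot}}

(i) On $\Omega_3$, Lemma~\ref{l:bootBE} gives $d_K(\cL^*(M^*),\cN(0,v))\lesssim\theta+|\wh v/v-1|$. By Lemmas~\ref{l:var} and~\ref{l:theta},
\begin{equation}\label{eq:bootv}
E\,d_K\big(\cL^*(M^*),\cN(0,v)\big)\lesssim\rho .
\end{equation}
Now apply Theorem~\ref{t:BE} with $v$ in place of $\wh v$.

(ii) Here constants may depend on $\alpha$. Let $x_\alpha=\Phi^{-1}(\alpha)$. By Lemma~\ref{l:bootBE}, there are constants $\epsilon,L>0$ such that $|q^*(\alpha)/\sqrt{\wh v}-x_\alpha|\le L\theta$ on $\Omega_3\cap\{\theta\le\epsilon\}$. This event has probability $1-O(\rho)$. Both coverage probabilities therefore lie between
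\[
P\big(M/\sqrt{\wh v}+L\theta<x_\alpha\big)-O(\rho)\qquad\text{and}\qquad
P\big(M/\sqrt{\wh v}-L\theta\le x_\alpha\big)+O(\rho).
\]
By Lemma~\ref{l:theta} and \eqref{eq:strong} with $Y'=\pm L\theta$, both bounds equal $\alpha+O(\rho)$.

(iii) We may assume $v_E\le v/2$. In \eqref{eq:M}, the sum $\sum_j\wh S_je_j$ is a function of $\cD$ with second moment $O(\sum_j\sigma_j^2m_j^2/n_j)=O(v_E)$. Given $\cD$, the sum $\sum_jB_j$ consists of independent centered row terms, and its variance is $\sum_lQ_lb_l$. This conditional variance is at least of order $v$ on $\Omega_0$. By \eqref{eq:sums}, it has mean $v_P$ and variance $O(\sum_lb_l^2)=O(v^2\Delta)$. By \eqref{eq:burk}, the conditional third absolute moments have expected sum $O(\sum_lb_l^{3/2})=O(v^{3/2}\sqrt\Delta)$. The classical Berry--Esseen theorem gives
\[
E\,d_K\big(\cL(M\mid\cD),\cN(0,v)\big)\lesssim\rho+\sqrt{v_E/v}.
\]
By Jensen's inequality, the same holds with $\mathcal A$ in place of $\cD$. Combine this with \eqref{eq:bootv}. \qed

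\subsection{Proof of Theorem~\ref{t:correct}}

As $\Do\ge1/N$, we have $N\to\infty$. It suffices to find, within any subsequence, a further one along which the claim holds. Choose it so that $J$ tends to infinity or is constant; in the latter case, indices $j\ge J$ are omitted below. By \eqref{eq:basic}, we may also assume for every fixed $j$ that
\[
\sigma_j^2\to\tau_j,\qquad\sigma_j/\sqrt v\to a_j,\qquad w_j\to\omega_j,\qquad Q_j\overset d\to Q_j^\infty .
\]
The $Q_j^\infty$ are taken independent. They satisfy $Q_j^\infty\ge\kappa^{-2}$ and $\omega_j=a_j^2\sum_{l\le j}EQ_l^\infty$.

\emph{The limit.} For each $l$, define an independent chain by $x_{l,l}=Q_l^\infty$ and $x_{l,j+1}=x_{l,j}+(\tau_jx_{l,j})^{1/2}Z_{l,j}$. Given the past, $Z_{l,j}$ has law $\cG_c$ with $c=(\tau_j/x_{l,j})^{1/2}$. With an independent standard normal $Z$, let
\[
\Xi_k=\sum_{l\le j<k}a_jx_{l,j}^{1/2}Z_{l,j}+\Big(1-\sum_{j<k}\omega_j\Big)^{1/2}Z .
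\]
Let $\Xi$ be the $L^2$ limit of $\Xi_k$, and let $\Gamma$ be its law given all $Q_l^\infty$. The corresponding conditional law of $\Xi_k$ is a weakly continuous function $\Gamma_k$ of $(Q_l^\infty)_{l<k}$. We equip laws with the bounded Lipschitz metric. Then $(\Xi_k,\Gamma_k)\to(\Xi,\Gamma)$ in probability.

Almost surely, $\Gamma$ has no atoms. This is clear if $\sum_j\omega_j<1$. Otherwise some $a_j$ is positive. If only finitely many are, the last contributing column has a conditional law without atoms. If infinitely many are, consider the row sums $\sum_{j\ge l}a_jx_{l,j}^{1/2}Z_{l,j}$ given the $Q_l^\infty$. They are independent, centered and non-degenerate. As in Lemma~\ref{l:struct}(iii), their $L^3$ norms are at most a constant times their $L^2$ norms. By H\"older's inequality, their largest atoms are bounded away from one. A convergent series of independent variables whose largest atoms have product zero has no atoms \citep{levy1931}.

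We claim that
\begin{equation}\label{eq:joint}
\big(M/\sqrt v,\ \cL^*(M^*/\sqrt v)\big)\overset d\longrightarrow(\Xi,\Gamma).
\end{equation}
By the continuous mapping theorem, the bootstrap distribution function and its left limit, evaluated at $M$, then converge in distribution to $\Gamma((-\infty,\Xi])$. This variable is uniform on $(0,1)$, and the theorem follows.

To prove \eqref{eq:joint}, fix $k$. Split the future cells $(I-l,j)$ into the \emph{corner} $l\le j<k$, the \emph{strip} $l<k\le j$ and the \emph{rest} $k\le l\le j$. Call a quantity \emph{negligible} if it tends to zero in probability when we first take the limit superior along the sequence and then let $k\to\infty$. All parts of the roots are divided by $\sqrt v$.

\emph{The predictive root.} The term $D$ is negligible by Lemma~\ref{l:root}. The observed cells of the $k$ youngest rows contribute variance $O(k\Do)$ to $W$. The strip has variance of order
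\[
\frac{kb_k}v\lesssim\sum_{j\ge k}\frac{kw_j}{m_j}\longrightarrow\sum_{j\ge k}\frac{k\omega_j}{m_j}\le\sum_{j\ge k}\omega_j,
\]
which is negligible. The corner converges, jointly with $(Q_l)_{l<k}$, to the first sum in $\Xi_k$, because $\cG_c$ is weakly continuous. What remains is $\sum_{i\le I-k}W_i/\sqrt v$. It is independent of the $k$ youngest rows, and its variance is $1-\sum_{j<k}\omega_j$ up to a negligible term. By \eqref{eq:beta}, its third absolute moments add up to $O((1/k+\Do)^{1/2})$. By Lyapunov's theorem, it is normal up to a negligible distance.

\emph{The bootstrap root.} We have $P(\Omega_2)\to1$, $\wh v/v=O_P(1)$ and, by \eqref{eq:Theta}, $\Theta_1+\Theta_2\to0$ in probability. Hence all products of consecutive $\wh f_j$ or $f_j^*$ tend to one uniformly, in probability. Also $\wh\sigma_j^2/\sigma_j^2\to1$ in probability for fixed $j$. We apply Lemma~\ref{l:struct}.

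The term $D^*$ is negligible, and $W^*$ is asymptotically normal. Given $r^*$, the strip has variance $O(\sum_{l<k}Q_l\wh b_k/v)$, which is negligible by \eqref{eq:sig}. Given $r^*$, the rest is independent of the corner. Its third absolute moments have a sum whose mean on $\Omega_2$ is $O(\sum_{l\ge k}(b_l/v)^{3/2})=O(k^{-1/2})$. So it is normal up to a negligible distance, with a variance that depends on $r^*$ only through a factor $1+O(X^*)$. The conditional law of the corner approaches that of the first sum in $\Xi_k$, started at $(Q_l)_{l<k}$. Neither approximating law depends on $r^*$, so the corner, the rest and $W^*$ are asymptotically independent.

Since $\wh S_j/T_j\to0$ in probability for $j<k$, the variances of the rest and of $W^*$ add up to $\sum_{j\ge k}\wh v_j/v$, apart from a negligible term. By Lemma~\ref{l:var}, this is $1-\sum_{j<k}\omega_j$ up to a negligible term. Thus the distance of $\cL^*(M^*/\sqrt v)$ from $\Gamma_k((Q_l)_{l<k})$ is negligible.

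Together, the two parts show that the law of the pair in \eqref{eq:joint} is within a negligible distance of that of $(\Xi_k,\Gamma_k)$. Letting $k\to\infty$, as in \citet[Theorem~3.2]{bill1999}, proves \eqref{eq:joint}. \qed

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

Fix a design. We use laws of the form
\begin{equation}\label{eq:constr}
C_{i,0}=\nu\mu_{i,0},\qquad C_{i,j+1}=f_jC_{i,j}+\sigma_j\sqrt{C_{i,j}}\,Z_{i,j},
\end{equation}
with independent rows. Given the past of its row, $Z_{i,j}$ has an \emph{admissible} law. By this we mean a law with mean zero, variance one, fourth moment at most $4$, and support in a bounded set that does not depend on $\nu$.

As $\nu\to\infty$, we have $C_{i,j}/EC_{i,j}\to1$ uniformly over all outcomes. So for large $\nu$ the claims are positive and the law belongs to $\cP(\vartheta)$. In the normalization of Appendix~\ref{app:aux}, $\sigma_j^2$ and $v$ are proportional to $1/\nu$, and $\beta_{i,j}$ does not depend on $\nu$. By \eqref{eq:M}, uniformly over all outcomes,
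\begin{equation}\label{eq:lin}
M/\sqrt v=\sum_{i,j}\beta_{i,j}Z_{i,j}+o(1),\qquad\nu\to\infty .
\end{equation}

On the points $(-2,-1,0,1,2)$, define
\[
\pi_0=\tfrac1{24}(2,4,12,4,2),\qquad\pi_+=\tfrac1{24}(1,6,12,2,3),\qquad\pi_-=\tfrac1{24}(3,2,12,6,1).
\]
These laws are admissible with fourth moment $3$. The laws $\pi_\pm$ are mirror images, with third moments $\pm1/2$ and common mass $3/4$.

Let $d_j=\min(m_j,n_j)$. There is a column $j_0$ with
\begin{equation}\label{eq:j0}
d_{j_0}\le6/\Delta,\qquad w_{j_0}/d_{j_0}\ge\Delta^2/48 .
\end{equation}
Indeed, $\Delta\le2\sum_jw_j/d_j\le2$. Let $k=\lceil4/\Delta\rceil\le6/\Delta$. The columns with $d_j>k$ contribute at most $\Delta/2$ to $2\sum_jw_j/d_j$, and there are at most $2k$ other columns.

\subsection{Proof of Theorem~\ref{t:minimax}}

Let $S$ be either the set of all future cells or a single cell. Let $P_\pm$ be the law \eqref{eq:constr} with independent $Z_{i,j}$ having law $\pi_\pm$ on $S$ and $\pi_0$ elsewhere. The laws of $\cD$ under $P_+$ and $P_-$ have common mass at least $3/4$. Write $F_\pm$ for the laws of $M$. By the triangle inequality, every estimator satisfies
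\[
\max_\pm E_\pm d_K(\wh F,F_\pm)\ge\tfrac38\,d_K(F_+,F_-).
\]

Let $\varphi$ be the characteristic function of $\sum\beta_{i,j}Z_{i,j}$ under $P_+$. Under $P_-$ it is $\ol\varphi$. Near zero, the logarithm of the characteristic function of $\pi_+$ is $-t^2/2-\mathrm it^3/12+O(t^4)$, and that of $\pi_0$ is real. The $\beta_{i,j}$ have a common sign on $S$, and $\sum\beta_{i,j}^2=1$. So there is an absolute constant $t_*>0$ such that on $(0,t_*)$ the function $\operatorname{Im}\varphi$ has constant sign and
\[
|\operatorname{Im}\varphi(t)|\gtrsim t^3\sum_S|\beta_{i,j}|^3 .
\]
Fix a smooth function $\chi\ge0$, not identically zero, with compact support in $(0,t_*)$. Then $\psi(x)=\int\chi(t)\sin(tx)\,dt$ is a Schwartz function. By \eqref{eq:lin},
\[
\|\psi'\|_{L^1}\,d_K(F_+,F_-)\ge\big|E_+\psi(M/\sqrt v)-E_-\psi(M/\sqrt v)\big|
\longrightarrow2\Big|\int\chi\operatorname{Im}\varphi\Big|\gtrsim\sum_S|\beta_{i,j}|^3
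\]
as $\nu\to\infty$. If $S$ consists of all future cells, \eqref{eq:beta} gives the second term of the maximum. By \eqref{eq:beta} and \eqref{eq:j0}, some cell of column $j_0$ has $\beta_{i,j_0}^2\gtrsim\Delta^2$, which gives the first.

For the last assertion, let $m=\lceil3/\delta\rceil$, $J=I=2m$ and $j=m-1$. Choose $\sigma_j^2$ so large relative to the other variance parameters that $w_j\ge1-1/(2m)$. Then $\Delta\le3/m\le\delta$, and the lower bound is at least of order $m^{-1/2}\asymp\sqrt\delta$. The matching upper bound is Theorem~\ref{t:boot}(i). \qed

\subsection{Proof of Theorem~\ref{t:imposs}}

We first construct a law outside Mack's model under which $q$ undercovers. We then approximate it by an affine combination of laws inside the model. Let $j=j_0$ be as in \eqref{eq:j0}, so that $d_j\le6/\delta$ and $w_j\ge\delta^2/48$. The volume $\nu$ is chosen last, and as large as needed.

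\emph{A hybrid law.} Let $P_0$ be the law \eqref{eq:constr} with independent $Z_{i,k}\sim\pi_0$, and use the normalization belonging to $P_0$. Put
\[
x_0=a+1+\sqrt{8/\alpha},\qquad b=x_0\sqrt v/s_j ,
\]
so that $b\to0$ as $\nu\to\infty$. Let $P_1$ arise from $P_0$ by replacing the factor $f_j=1$ by $1+b$. Let $\widetilde P$ arise by making this replacement in the future cells of column $j$ only.

Under $\widetilde P$, the data $\cD$ have the same law as under $P_0$. By \eqref{eq:M}, the expansion \eqref{eq:lin} holds with the additional term $x_0$. The hypothesis on $q$ and Chebyshev's inequality give
\begin{equation}\label{eq:hyb}
\widetilde P(M\le q)\le P_0(q>a\sqrt v)+\widetilde P(M\le a\sqrt v)\le\frac\alpha2+\frac\alpha8 .
\end{equation}

The law $\widetilde P$ differs from $P_0$ in $m_j$ cells and from $P_1$ in $n_j$ cells. Let $P_2\in\{P_0,P_1\}$ be one from which it differs in $d_j$ cells. In each of these cells, the innovation under $\widetilde P$, taken relative to the factor of $P_2$, has law $\pi_0(\cdot-x)$ with $x=\pm b\sqrt{C_{i,j}}/\sigma_j$. Here
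\[
x^2\lesssim\frac{x_0^2v}{s_j^2\sigma_j^2}=\frac{x_0^2u}{s_jt_jw_j}\lesssim\frac{x_0^2}{\delta^2}.
\]
So $|x|\le B$ for a constant $B$ depending only on $\alpha,\delta,a,\kappa$.

\emph{The affine combination.} Choose $\epsilon>0$ with $(1+\epsilon)^{6/\delta}-1\le\alpha/8$. For $L>2$, let $\chi_x$ be the signed measure with masses $(x^2/L^2\pm x/L)/2$ at $\pm L$ and $-x^2/L^2$ at $0$. It has total mass zero, first moment $x$ and second moment $x^2$. Take $L$ so large that its total variation norm is at most $\epsilon$ for all $|x|\le B$. The signed measure
\[
\varrho_x=\pi_0(\cdot-x)-\chi_x
\]
has total mass one, first moment zero and second moment one.

Write $\mathbf d_y$ for the unit mass at $y$. For small $t>0$, the law
\[
\pi'=\pi_0+t\big(\mathbf d_L+\mathbf d_{-L}-L^2(\mathbf d_1+\mathbf d_{-1})+(2L^2-2)\mathbf d_0\big)
\]
is admissible, has fourth moment at most $7/2$, and has atoms at $0$ and $\pm L$. Hence there is $p\in(0,1)$, depending only on $B$ and $L$, such that $\pi'_x=(1-p)\pi'+p\varrho_x$ is an admissible probability law for all $|x|\le B$. Thus
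\[
\varrho_x=p^{-1}\pi'_x-(p^{-1}-1)\pi' .
\]

Replace the kernel $\pi_0(\cdot-x)$ by $\varrho_x$ in each of the $d_j$ exceptional cells. This turns $\widetilde P$ into a signed measure $\widetilde P'$, which differs from $\widetilde P$ by at most $(1+\epsilon)^{d_j}-1\le\alpha/8$ in total variation norm. By \eqref{eq:hyb},
\[
\widetilde P'(M\le q)\le3\alpha/4 .
\]
On the other hand, $\widetilde P'$ is an affine combination of $2^{d_j}$ laws of the form \eqref{eq:constr} with the factors of $P_2$. These laws belong to $\cP(\vartheta)$ for large $\nu$, since $x$ depends only on the current claim of the same row. The moduli of the coefficients add up to at most $(2/p)^{6/\delta}$. Therefore
\[
\frac\alpha4\le\big|\widetilde P'(M\le q)-\alpha\big|\le(2/p)^{6/\delta}\sup_{P\in\cP(\vartheta)}|P(M\le q)-\alpha| ,
\]
which proves the first claim.

\emph{The Mack bootstrap.} The hypothesis on $q$ was used only under $P_0$ for one large $\nu$. Under $P_0$ we have $|Z_{i,k}|\le2$, so $\wh\sigma_k^2\le8\sigma_k^2$ for all $k$. The standardized residuals are bounded by the square root of the pool size. Hence $\wh f_k$ and $f_k^*$ tend to $f_k$ uniformly as $\nu\to\infty$. The variance computations in the proof of Lemma~\ref{l:struct} give $E^*M^{*2}=\wh v(1+o(1))\le9v$. By Chebyshev's inequality, $q^*(\alpha)\le3(1-\alpha)^{-1/2}\sqrt v$ almost surely, as required. \qed

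\subsection{Proof of Corollary~\ref{c:iff}}

By Theorem~\ref{t:boot}, (a) implies (b) and (d). By Theorem~\ref{t:BE} and Lemma~\ref{l:var}, it implies (e) with $q=\Phi^{-1}(\alpha)\sqrt{\wh v}$. Clearly (b) implies (c). If (a) fails, then $\Delta\ge\delta>0$ along a subsequence. Theorem~\ref{t:minimax} then rules out (c), and Theorem~\ref{t:imposs} rules out (d) and (e). \qed

\end{document}
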